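\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\int_{\R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ground States of One-Dimensional Fermionic Schr\"odinger Systems:\\
A Threshold Uniform in the Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J_N(p)$ be the ground state energy of $N$ orthonormal functions in $\R$ with a focusing nonlinearity of exponent $1<p<3$. Gontier, Lewin and Nazar conjectured that, for $N\ge2$, it is attained exactly when $p<2$. We prove this for all $N\ge2$ and all $p\in(1,5/3]\cup(2-\delta,3)$, where $\delta>0$ does not depend on $N$. We also prove that $J_{N+1}(p)<J_N(p)+J_1(p)$ for all $N$ and all $1<p<2$, which settles the whole range $1<p<3$ for $N\le4$. The nonexistence for $p\geq2$ follows from the recent proof of the one-dimensional Lieb--Thirring conjecture. The existence results are new, and rest on a binding criterion in terms of a reflection coefficient.
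\end{abstract}

\section{Introduction}

For an integer $N\ge1$ and $1<p<3$, the subject of this paper is the fermionic nonlinear Schr\"odinger problem
\begin{equation}\label{J}
J_N(p):=\inf\big\{\E_p(u):\ u=(u_1,\dots,u_N)\in H^1(\R;\R^N),\ \langle u_i,u_j\rangle_{L^2}=\delta_{ij}\big\},
\end{equation}
where
\[
\E_p(u):=\inte|u'|^2dx-\frac1p\inte|u|^{2p}dx .
\]
We put $J_0(p):=0$. Three facts from Gontier--Lewin--Nazar \cite{GLN} (see also \cite{Lewin}) will be used; allowing complex values, as is done there, changes neither the infimum nor whether it is attained. First, $-\infty<J_N(p)<0$ and
\begin{equation}\label{sub}
J_{K+M}(p)\le J_K(p)+J_M(p).
\end{equation}
Second, $J_1(p)$ is attained, and so is $J_N(p)$ whenever the \emph{binding inequalities}
\begin{equation}\label{bind}
J_N(p)<J_K(p)+J_{N-K}(p),\qquad K=1,\dots,N-1,
\end{equation}
hold. Third, after an orthogonal transformation every minimizer solves
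\begin{equation}\label{EL}
-u_j''-|u|^{2p-2}u_j=-\kappa_j^2u_j\ \ \text{in }\R,\qquad \kappa_1>\dots>\kappa_N>0,
\end{equation}
where $-\kappa_1^2,\dots,-\kappa_N^2$ are the $N$ lowest eigenvalues of $-D_{xx}-|u|^{2p-2}$. Minimizers, also called ground states, are always taken in this form.

According to \cite[Conjectures 2 and 5]{GLN}, for every $N\ge2$ the inequalities \eqref{bind} should hold if $1<p<2$, and there should be no minimizer if $2\le p<3$. On the existence side, \cite{GLN} proves \eqref{bind} for all $N$ if $p$ is below an exponent $p_c$, numerically estimated by $p_c>1.614$. For each $p<2$ it also proves \eqref{bind} for $N=2$ and for an unspecified infinite sequence of $N$. Frank--Gontier--Lewin \cite{FGL} excluded minimizers at $p=2$. Chen--Guo--Luo--Wei \cite[Theorem 1.1]{CGLW1} excluded them for $N=2$ and $p$ slightly above $2$. The same authors then found, for each fixed $N$, a number $\delta_N>0$ such that $J_N(p)$ is attained for $2-\delta_N<p<2$ and is not attained for $2\le p<2+\delta_N$ \cite[Theorem 1.6]{CGLW2}. Meanwhile the one-dimensional Lieb--Thirring conjecture was proved by Read--Schulz \cite{RS} for the sum of the eigenvalues, and in the preprint \cite{OAI} for all remaining exponents. It was known to imply the nonexistence conjecture; see \cite[Remark 14]{FGL}.

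It is therefore the existence side which remains open. The result of \cite{CGLW2} leaves open whether $\delta_N\to0$, that is, whether large systems lose their ground states before $p$ reaches $2$. Our first result shows that they do not.

\begin{thm}\label{thm1}
There is $\delta>0$, independent of $N$, such that the following holds for every $N\ge2$.
\begin{enumerate}
\item[(i).] If $1<p\le5/3$ or $2-\delta<p<2$, then \eqref{bind} holds and $J_N(p)$ has a minimizer.
\item[(ii).] If $2\le p<3$, then $J_N(p)=NJ_1(p)$ and $J_N(p)$ has no minimizer.
\end{enumerate}
\end{thm}

Part (ii) contains \cite[Theorem 1.1]{CGLW1}. We include its short deduction from \cite{OAI} to complete the statement, and claim no novelty for it. Nothing else in the paper depends on \cite{OAI}. Our second result holds for every exponent below $2$.

\begin{thm}\label{thm2}
For every $1<p<2$ and every $N\ge1$,
\begin{equation}\label{one}
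J_{N+1}(p)<J_N(p)+J_1(p).
\end{equation}
Consequently, if $N\in\{2,3,4\}$ and $1<p<3$, then $J_N(p)$ has a minimizer if and only if $p<2$.
\end{thm}

These theorems fall short of the full conjecture. We do not prove existence when $N\ge5$ and $5/3<p\le2-\delta$, and $\delta$ comes from a compactness argument and is not explicit.

Suppose that two minimizers have highest multipliers $-\kappa^2\ge-\tilde\kappa^2$. The tunnelling argument of \cite{GLN} shows that they bind if $\kappa>(p-1)\tilde\kappa$. In \cite{CGLW2} this is verified by locating the multipliers up to $o(2-p)$, through expansions whose constants depend on $N$. Our proof of Theorem \ref{thm1} (i) near $p=2$ needs them only up to $o(1)$. It has three steps.

In the first step, we localize the minimality of $u$ and apply the sharp Lieb--Thirring inequality of order $3/2$ on intervals. This gives the convergence of the multipliers, uniformly in $N$.

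In the second step, we treat the case $\kappa<(p-1)\tilde\kappa$, which the argument of \cite{GLN} does not reach. The slow tail of one minimizer is then scattered by the potential of the other. We show that they bind if the corresponding reflection coefficient $r$ is positive.

In the third step, we prove that $r>0$. A conservation law of the integrable cubic system forces $r=0$ at $p=2$. For $p<2$ it expresses $r$ as an integral, in which a positive contribution from the tail of the potential outweighs all the rest.

The first step also describes the minimizers, and extends the convergence results of \cite{CGLW1,CGLW2} to unbounded particle numbers. Let
\[
w_*(x):=\frac1{2\sqrt2}\sech\frac x4
\]
be the minimizer of $J_1(2)=-1/48$. It solves $-w_*''-w_*^3=-\frac1{16}w_*$.

\begin{prop}\label{prop}
Let $p_n\nearrow2$, let $N_n\ge1$ be arbitrary, and let $u_n$ be a minimizer of $J_{N_n}(p_n)$, with density $\rho_n=|u_n|^2$ and multipliers $-\kappa_{jn}^2$. Then
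\[
\max_{1\le j\le N_n}\Big|\kappa_{jn}-\frac14\Big|\to0,\qquad \|\rho_n\|_\infty\to\frac18 .
\]
Moreover, for any points $x_n\in\R$, a subsequence of $\rho_n(\cdot+x_n)$ converges locally uniformly to $0$ or to a translate of $w_*^2$.
\end{prop}

Proposition \ref{prop} is proved in Section 2 and the binding criterion in Section 3. Section 4 determines the sign of $r$, and the two theorems are deduced in Subsection 4.1. Appendix A contains two consequences of Lieb--Thirring inequalities.

\section{Convergence of Minimizers as $p\nearrow2$}

Unless stated otherwise, $1<p<2$ from now on. We write $J_N=J_N(p)$, $\eps=2-p$ and $q=p/(p-1)$. For a minimizer $u$ we set
\[
\rho:=|u|^2>0,\qquad V:=\rho^{p-1},\qquad H:=-D_{xx}-V .
\]
The potential $V$ decays exponentially. Hence $e^{\kappa_j|x|}u_j$ has nonzero limits and $u_j'/u_j\to\mp\kappa_j$ as $x\to\pm\infty$. We begin with bounds which do not involve $N$. The idea of removing one orbital comes from \cite{GLN}.

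\begin{lem}\label{basic}
Every minimizer of $J_N$ satisfies $\rho\le1$, $\kappa_1^2\le\|V\|_\infty\le1$, and
\begin{equation}\label{ham}
|u'|^2+\frac1p\rho^p=\sum_j\kappa_j^2u_j^2,\qquad |u'|\le\kappa_1|u|,\qquad|\rho'|\le2\kappa_1\rho .
\end{equation}
Moreover,
\begin{equation}\label{remove}
|J_1|\le J_{N-1}-J_N<\kappa_N^2,\qquad J_{N-1}-J_N\le\kappa_1^2-\frac{p-1}{32}\|\rho\|_\infty^2 .
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
By \eqref{EL}, the two sides of the first identity in \eqref{ham} have the same derivative, and both vanish at infinity. The other two assertions in \eqref{ham} follow.

For a unit vector $e\in\R^N$, the function $\varphi=e\cdot u$ is normalized and $\langle\varphi,H\varphi\rangle<0$, so that $\|\varphi'\|_2^2\le\|V\|_\infty$. Take $e=u(x_0)/|u(x_0)|$ at a maximum point $x_0$ of $\rho$, and call the resulting function $\varphi_0$. Then
\[
\|\rho\|_\infty=\varphi_0(x_0)^2\le\|\varphi_0\|_2\|\varphi_0'\|_2\le\|\rho\|_\infty^{(p-1)/2},
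\]
which gives $\rho\le1$. The bound $\kappa_1^2\le\|V\|_\infty$ is clear.

The components of $u$ orthogonal to $e$ form an orthonormal system with density $\rho-\varphi^2$. Since $(s^p/p)''\ge p-1$ on $(0,1]$, this system yields
\[
J_{N-1}\le J_N-\langle\varphi,H\varphi\rangle-\frac{p-1}2\inte\varphi^4dx .
\]
The choice $\varphi=u_N$, together with \eqref{sub}, gives the first part of \eqref{remove}. For the second, note that $|\varphi_0'|\le|u'|\le\|\rho\|_\infty^{1/2}$. Hence $\varphi_0^4\ge\|\rho\|_\infty^2/16$ on $[x_0-\frac12,x_0+\frac12]$. \qed

\medskip
We recall the sharp inequality of Lieb and Thirring \cite{LT}: for $0\le W\in L^2(\R)$,
\[
\tr(-D_{xx}-W)_-^{3/2}\le\frac3{16}\inte W^2dx .
\]
Let $v\in H^1(\R;\R^N)$ have Gram matrix at most the identity, and put $H_v:=-D_{xx}-|v|^2$. Then $\E_2(v)=\sum_j\langle v_j,H_vv_j\rangle+\frac12\int|v|^4$. Bessel's inequality gives $\sum_j\langle v_j,(H_v)_-^{3/2}v_j\rangle\le\tr(H_v)_-^{3/2}$. Therefore
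\begin{equation}\label{LTF}
\E_2(v)+\frac1{48}\|v\|_2^2\ge\sum_j\langle v_j,F(H_v)v_j\rangle,\qquad F(\lambda):=\lambda+\frac1{48}+\frac83\lambda_-^{3/2}.
\end{equation}
Since $F(-s^2)=\frac83(s-\frac14)^2(s+\frac18)$ for $s\ge0$, we have $F\ge0$ on $\R$, and
\begin{equation}\label{Flow}
F(\lambda)\ge\frac1{48}\min\Big\{\Big|\lambda+\frac1{16}\Big|,1\Big\}^2\qquad\text{for }\lambda\ge-1 .
\end{equation}

For a minimizer $u$, define
\[
d(x):=\sum_j\Big(\kappa_j^2-\frac1{16}\Big)^2u_j(x)^2 .
\]
By Lemma \ref{basic}, $d\le1$ and $|d'|\le2$. We also put
\[
\sigma(p):=\Big|J_1+\frac1{48}\Big|+\sup_{0\le s\le1}\Big(|s^{p-1}-s|+\Big|\frac{s^p}p-\frac{s^2}2\Big|\Big),
\]
which tends to $0$ as $p\to2$.

\begin{lem}\label{local}
There is an absolute constant $C$ such that, for every minimizer and all $a<b$,
\[
\int_a^bd\,dx\le C\int_\Omega\rho\,dx+C\sigma(p)(b-a+2),\qquad \Omega:=[a-1,a]\cup[b,b+1].
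\]
\end{lem}

\noindent\textbf{Proof.}
Choose smooth $\chi,\eta\ge0$ with $\chi^2+\eta^2=1$, $\chi=1$ on $[a,b]$ and $\chi=0$ outside $[a-1,b+1]$. Their first two derivatives can be bounded by an absolute constant. Put $v=\chi u$ and $m=\|v\|_2^2\le b-a+2$.

After a rotation, the nonzero components of $\eta u$ are $\sqrt{n_j}\,\phi_j$, with $\phi_j$ orthonormal and $0<n_j\le1$. For $0<s<1$, let $\Phi_s$ be the system of those $\phi_j$ with $n_j>s$, and let $N(s)\le N$ be its size. The density and the kinetic energy of $\eta u$ are the averages over $s$ of those of $\Phi_s$. By Jensen's inequality and \eqref{sub},
\[
\E_p(\eta u)\ge\int_0^1\E_p(\Phi_s)\,ds\ge\int_0^1\big[J_N-(N-N(s))J_1\big]ds=J_N-mJ_1 .
\]
On the other hand, $|(\chi u)'|^2+|(\eta u)'|^2=|u'|^2+(\chi'^2+\eta'^2)\rho$ and $\rho^p\le\rho$, so
\[
\E_p(v)+\E_p(\eta u)\le J_N+C\int_\Omega\rho\,dx .
\]
Thus $\E_p(v)-mJ_1\le C\int_\Omega\rho$, and \eqref{LTF} gives
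\begin{equation}\label{loc1}
\sum_j\langle v_j,F(H_v)v_j\rangle\le C\int_\Omega\rho\,dx+\sigma(p)(b-a+2).
\end{equation}

Next, $(H_v+\kappa_j^2)v_j=-2\chi'u_j'-\chi''u_j+(V-\chi^2\rho)\chi u_j$. By Lemma \ref{basic},
\begin{equation}\label{loc2}
\sum_j\|(H_v+\kappa_j^2)v_j\|_2^2\le C\int_\Omega\rho\,dx+\sigma(p)^2(b-a).
\end{equation}
Since $\kappa_j\le1$, we have $|\kappa_j^2-\frac1{16}|\le\min\{|\lambda+\frac1{16}|,1\}+|\lambda+\kappa_j^2|$ for all $\lambda$. As $H_v\geq-1$, the spectral theorem and \eqref{Flow} yield
\[
\Big(\kappa_j^2-\frac1{16}\Big)^2\|v_j\|_2^2\le96\langle v_j,F(H_v)v_j\rangle+2\|(H_v+\kappa_j^2)v_j\|_2^2 .
\]
Summing over $j$ and using \eqref{loc1}, \eqref{loc2} and the boundedness of $\sigma$ completes the proof. \qed

\medskip
The next lemma uses orthonormality to reduce a system of arbitrary size to two components.

\begin{lem}\label{limit}
In the setting of Proposition \ref{prop}, assume that the functions $d_n$ associated with $u_n$ tend to $0$ locally uniformly. Then a subsequence of $\rho_n$ converges locally uniformly to $0$ or to a translate of $w_*^2$.
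\end{lem}

\noindent\textbf{Proof.}
By Lemma \ref{basic}, along a subsequence $\rho_n\to\rho$ locally uniformly, and then also $V_n\to\rho$. By \eqref{EL},
\[
u_n''=\Big(\frac1{16}-V_n\Big)u_n+h_n,\qquad|h_n|^2=d_n .
\]
Choose orthonormal vectors $e_n,\tilde e_n$ whose span contains $u_n(0)$ and $u_n'(0)$, appending a zero component to $u_n$ if $N_n=1$. The part of $u_n$ orthogonal to this span has zero Cauchy data at $0$. By Gronwall's inequality it tends to $0$ locally uniformly.

The functions $e_n\cdot u_n$ and $\tilde e_n\cdot u_n$ have $L^2$ norm at most $1$. Along a subsequence they converge in $C^1_{\rm loc}$ to solutions $\alpha,\beta\in L^2(\R)$ of $y''=(\frac1{16}-\rho)y$, and $\rho=\alpha^2+\beta^2$. Both belong to $H^2(\R)$, so their constant Wronskian is zero and they are proportional. Hence $\rho=y^2$, where $y\in H^2(\R)$ solves $y''=\frac1{16}y-y^3$. Such a $y$ is $0$ or a translate of $\pm w_*$. \qed

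\medskip
\noindent\textbf{Proof of Proposition \ref{prop}.}
We first show that $\|d_n\|_\infty\to0$. Otherwise, after translating and passing to a subsequence, $d_n\to d\not\equiv0$ and $\rho_n\to\rho$ locally uniformly. Lemma \ref{local} gives
\begin{equation}\label{limloc}
\int_a^bd\,dx\le C\int_{[a-1,a]\cup[b,b+1]}\rho\,dx\le2C\qquad\text{for all }a<b .
\end{equation}
So $d$ is integrable and Lipschitz, and tends to $0$ at infinity.

Suppose that $\rho\ge c>0$ near $+\infty$. Choose $n_k\to\infty$ such that $|\rho_{n_k}-\rho|+|d_{n_k}-d|\le1/k$ on $[k,3k]$. Lemma \ref{limit} applies to $u_{n_k}(\cdot+2k)$ and produces an integrable limit density which is at least $c$ everywhere. This is impossible. Thus $\liminf_{x\to+\infty}\rho=0$, and likewise at $-\infty$. By \eqref{ham}, $\rho(y)\le e^{2|x-y|}\rho(x)$. Hence the middle term of \eqref{limloc} tends to $0$ along suitable sequences $a\to-\infty$ and $b\to+\infty$. This gives $d\equiv0$, a contradiction.

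Lemma \ref{limit} now applies to arbitrary translates of $u_n$, which proves the last assertion. At maximum points of $\rho_n$ the limit is not $0$, because $\|V_n\|_\infty\ge\kappa_{1n}^2\ge|J_1(p_n)|$. Therefore $\|\rho_n\|_\infty\to w_*(0)^2=1/8$.

Finally, let $j_n\le N_n$ and suppose that $\kappa_{j_nn}\to k$ along a subsequence. By \eqref{remove}, $k>0$. Translate the corresponding eigenfunction so that its modulus is largest at $0$, and divide it by its value there. A subsequence converges to a bounded solution of $-y''-\rho y=-k^2y$ with $y(0)=1$, where $\rho$ is $0$ or a translate of $w_*^2$. As $\rho$ is integrable, $y$ is an eigenfunction. The operator $-D_{xx}$ has no negative eigenvalue, and the only one of $-D_{xx}-w_*^2$ is $-1/16$. Hence $k=1/4$. \qed

\section{Interaction of Two Distant Minimizers}

In this section $p\in(1,2)$ and the particle numbers are fixed. Let $u$ be a minimizer of $J_M$, with $\rho,V,H,\kappa_j$ as above. Let $0<\kappa<\kappa_M$ be such that $-\kappa^2$ is not an eigenvalue of $H$. There is a unique solution of
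\[
-f''-Vf=-\kappa^2f\ \ \text{in }\R
\]
which decays at $+\infty$ and satisfies $e^{\kappa x}f\to1$ as $x\to-\infty$. It also satisfies $e^{\kappa x}f'\to-\kappa$ as $x\to-\infty$, and $|f|+|f'|\le Ce^{-\kappa x}$ on $\R$. The Wronskian of $f$ and $u_j$ vanishes at both ends, so
\begin{equation}\label{orth}
\inte fu_j\,dx=0,\qquad j=1,\dots,M .
\end{equation}
Differentiation shows that
\begin{equation}\label{hform}
e^{-\kappa x}\big(f'(x)+\kappa f(x)\big)=\int_x^\infty e^{-\kappa t}Vf\,dt .
\end{equation}
We define the \emph{reflection coefficient} of $u$ at $\kappa$ by
\[
r(\kappa):=\inte e^{-\kappa t}Vf\,dt\in(-\infty,+\infty].
\]
Near $-\infty$, the potential $V$ is comparable to $e^{2(p-1)\kappa_Mx}$. Therefore
\begin{equation}\label{rinf}
r(\kappa)=+\infty\quad\text{if and only if}\quad\kappa\ge(p-1)\kappa_M .
\end{equation}
When $r(\kappa)$ is finite, $f=e^{-\kappa x}+\frac{r(\kappa)}{2\kappa}e^{\kappa x}+o(e^{\kappa x})$ as $x\to-\infty$, which explains the name.

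\begin{prop}\label{crit}
Let $v$ and $u$ be minimizers of $J_K$ and $J_M$. Let $-\nu_1^2<\dots<-\nu_K^2$ be the multipliers of $v$, and label the two minimizers so that $\kappa:=\nu_K\le\kappa_M$. If $J_{K+M}=J_K+J_M$, then:
\begin{enumerate}
\item[(i).] $H+\kappa^2\ge g:=\kappa^2-(J_{K-1}-J_K)>0$ on the orthogonal complement of $u_1,\dots,u_M$;
\item[(ii).] $\kappa<(p-1)\kappa_M$ and $r(\kappa)\le0$.
\end{enumerate}
\end{prop}

Apart from the borderline case of equality, the first inequality in (ii) is the criterion of \cite{GLN}. The condition on $r(\kappa)$ is the new point.

\medskip
\noindent\textbf{Proof.}
\emph{Step 1.} Let $\varphi\in H^1(\R)$ be normalized and orthogonal to all $u_j$. The convexity of $s^p$ gives $J_{M+1}\le\E_p(u,\varphi)\le J_M+\langle\varphi,H\varphi\rangle$. By \eqref{sub}, $J_K+J_M\le J_{K-1}+J_{M+1}$. Hence $\langle\varphi,H\varphi\rangle\ge J_K-J_{K-1}$. Since $g>0$ by \eqref{remove}, this proves (i).

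\emph{Step 2.} We set up the trial states and exclude $\kappa=\kappa_M$. For large $R$, let
\[
v_j^R:=v_j(\cdot+R),\qquad V^R:=|v^R|^{2p-2},\qquad U:=\max\{V,V^R\}.
\]
Given normalized functions $\phi_1,\dots,\phi_{K+M}$ which are bounded in $H^1$ and nearly orthogonal, put
\[
E_{ab}:=\langle\phi_a,\phi_b\rangle-\delta_{ab},\qquad T_{ab}:=\inte(\phi_a'\phi_b'-U\phi_a\phi_b)\,dx .
\]
Orthonormalize these functions and use Young's inequality $s^p/p\ge Us-U^q/q$. This gives $J_{K+M}\le\tr[(I+E)^{-1}T]+\frac1q\int U^q$. We have $J_M=-\sum\kappa_j^2+\frac1q\int V^q$, and similarly for $J_K$. The assumed equality therefore implies
\begin{equation}\label{trial}
0\le\Big(\sum_aT_{aa}+\sum_j\nu_j^2+\sum_i\kappa_i^2\Big)-\sum_{a\ne b}E_{ab}T_{ab}+O(|E|^2)-\frac1q\inte\min\{V,V^R\}^qdx .
\end{equation}
If $\phi_a=v_j^R$, then $T_{aa}\le-\nu_j^2$. If $\phi_a=u_i$, then $T_{aa}\le-\kappa_i^2$, and for $b\ne a$,
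\begin{equation}\label{off}
T_{ab}=-\kappa_i^2E_{ab}-\inte(U-V)u_i\phi_b\,dx,\qquad0\le U-V\le V^R\le1 .
\end{equation}

Suppose that $\kappa=\kappa_M$, and use the functions $v_1^R,\dots,v_K^R,u_1,\dots,u_M$. The bracket in \eqref{trial} is nonpositive. The next two terms are $O(R^2e^{-2\kappa R})$ by \eqref{off}. The last integral is at least $ce^{-p\kappa R}$, as one sees near $x=-R/2$. Since $p<2$, this contradicts \eqref{trial}.

\emph{Step 3.} Thus $\kappa<\kappa_M$. By (i), $-\kappa^2$ is not an eigenvalue of $H$, so $f$ and $r(\kappa)$ are defined. In view of \eqref{rinf}, it remains to exclude $r(\kappa)\in(0,+\infty]$. Assume this holds. Put $y=-\sqrt R$ and
\[
\psi:=\begin{cases}v_K^R&\text{on }(-\infty,y],\\ \alpha f&\text{on }[y,\infty),\end{cases}
\qquad\alpha:=\frac{v_K^R(y)}{f(y)}=O(e^{-\kappa R}).
\]
Then $\|\psi\|_2\to1$ and $|\psi|\le Ce^{-\kappa(x+R)}$ on $\R$. We use the functions of Step 2, with $v_K^R$ replaced by $\psi/\|\psi\|_2$.

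Since $U\ge V^R$ and $U\ge V$, integration by parts on the two half-lines gives
\[
\inte\big(\psi'^2+(\kappa^2-U)\psi^2\big)dx\le v_K^R(y)^2\Big[\frac{(v_K^R)'(y)}{v_K^R(y)}-\frac{f'(y)}{f(y)}\Big].
\]
By \eqref{hform} and $r(\kappa)>0$, we have $f'(y)/f(y)\ge-\kappa+ce^{2\kappa y}$ for large $R$. The same formula for $v_K^R$ and $V^R$ gives $(v_K^R)'(y)/v_K^R(y)=-\kappa+O(e^{-cR})$. Also $v_K^R(y)^2\ge ce^{-2\kappa(R+y)}$. Here $c>0$ denotes constants independent of $R$. Consequently, the bracket in \eqref{trial} is at most $-ce^{-2\kappa R}$.

We now estimate the off-diagonal terms. By \eqref{orth},
\[
\langle\psi,u_i\rangle=\int_{-\infty}^y(v_K^R-\alpha f)u_i\,dx=O\big(e^{-\kappa R}e^{(\kappa_M-\kappa)y}\big)=o(e^{-\kappa R}).
\]
Since $e^{-\kappa x}u_i\in L^1(\R)$, dominated convergence gives $\int V^R|u_i\psi|=o(e^{-\kappa R})$. For $j<K$, both $\nu_j$ and $\kappa_i$ exceed $\kappa$, so $\int|v_j^Ru_i|=o(e^{-\kappa R})$. By \eqref{off}, all entries of $E$ and $T$ which couple the two groups are $o(e^{-\kappa R})$. The only other nonzero entries of $E$ come from
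\[
\langle\psi,v_j^R\rangle=\int_y^\infty(\alpha f-v_K^R)v_j^R\,dx=O\big(e^{-(\kappa+\nu_j)(R+y)}\big)=o(e^{-2\kappa R}),\qquad j<K .
\]
Hence \eqref{trial} gives $0\le-ce^{-2\kappa R}+o(e^{-2\kappa R})$, a contradiction. \qed

\section{Sign of the Reflection Coefficient}

We keep the notation of Section 3 and assume $\kappa<(p-1)\kappa_M$, so that $r=r(\kappa)$ is finite. Set $\Delta_j:=\kappa_j^2-\kappa^2>0$ and
\[
\theta_j(x):=\int_{-\infty}^xfu_j\,dt=\frac{fu_j'-f'u_j}{\Delta_j},\qquad S:=\sum_j\Delta_j\theta_j^2 .
\]
Then $S'=\rho'f^2-2\rho ff'$. The functions
\[
G:=\tfrac12(S+\rho f^2)\ge0,\qquad P:=f'^2+(V-\kappa^2)f^2
\]
therefore satisfy
\[
G'=\rho'f^2,\qquad P'=V'f^2 .
\]
At $p=2$, the constancy of $P-G$ is a form of the classical integrals of the cubic system; compare \cite{FGL,CGLW2}.

We have $G(\pm\infty)=P(+\infty)=0$. Writing $P=(f'+\kappa f)(f'-\kappa f)+Vf^2$ and using \eqref{hform}, we find $P(-\infty)=-2\kappa r$. Now put
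\[
\omega:=(p-1)\rho^{-\eps},\qquad c_0:=\min_\R\omega=(p-1)\|\rho\|_\infty^{-\eps}\ge p-1 .
\]
Since $V'=\omega\rho'$, we obtain
\begin{equation}\label{ident}
P(x)-c_0G(x)=-2\kappa r+\int_{-\infty}^x(\omega-c_0)\rho'f^2dt,\qquad 2\kappa r=\inte(\omega-c_0)\rho'f^2dt .
\end{equation}
Moreover, $\omega-c_0\le\eps\omega\log(\|\rho\|_\infty/\rho)$. Together with \eqref{ham} this gives
\begin{equation}\label{loss}
|(\omega-c_0)\rho'|\le2\kappa_1\eps\,V\log\frac{\|V\|_\infty}V\le\frac{2\kappa_1\|V\|_\infty}e\,\eps .
\end{equation}

\begin{lem}\label{near}
There is $\delta>0$ such that, for all $p\in(2-\delta,2)$ and all $K,M\ge1$ for which $J_K(p)$ and $J_M(p)$ are attained,
\[
J_{K+M}(p)<J_K(p)+J_M(p).
\]
\end{lem}

\noindent\textbf{Proof.}
Otherwise equality holds along a sequence $p_n\nearrow2$, with arbitrary $K_n$ and $M_n$. We omit the index $n$ and take it large. Proposition \ref{crit} gives $\kappa<(p-1)\kappa_M$ and $r\le0$. Apply Proposition \ref{prop} to both minimizers. We get
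\begin{equation}\label{data}
\kappa,\ \kappa_1,\ \kappa_M\to\frac14,\qquad\Delta_1=\max_j\Delta_j\to0,\qquad\|V\|_\infty\to\frac18,\qquad\liminf g>0,
\end{equation}
where the last assertion follows from the second part of \eqref{remove} for $v$.

\emph{Step 1. The function $f$ vanishes in the tail of $V$.} Let $x_1$ be the first point where $V=1/50$. Choose the signs so that $u_j>0$ near $-\infty$. The function $y_j=u_j'/u_j$ tends to $\kappa_j>1/5$ at $-\infty$ and solves $y_j'=\kappa_j^2-V-y_j^2$. On $(-\infty,x_1]$ we have $\kappa_j^2-V>1/25$, so $y_j$ cannot decrease to $1/5$. Therefore
\begin{equation}\label{tail}
u_j>0,\qquad u_j'\ge\tfrac15u_j,\qquad\rho'\ge\tfrac25\rho\qquad\text{on }(-\infty,x_1].
\end{equation}
By \eqref{hform} and $r\le0$,
\begin{equation}\label{fdec}
f'\le-\kappa f\qquad\text{up to the first zero of }f .
\end{equation}

Suppose that $f>0$ on $(-\infty,x_1]$. Then \eqref{ident} and \eqref{tail} give $c_0G(x_1)\le P(x_1)$, and $P(x_1)\le f'(x_1)^2$ because $V(x_1)<\kappa^2$. But $\Delta_j\theta_j\ge|f'|u_j$ at $x_1$, so that $G(x_1)\ge\rho(x_1)f'(x_1)^2/(2\Delta_1)$. Since $f'(x_1)\ne0$, it follows that
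\[
(p-1)\,50^{-1/(p-1)}\le c_0\rho(x_1)\le2\Delta_1 ,
\]
which contradicts \eqref{data}. Hence $f$ has a first zero $x_0\le x_1$. Put $\Theta:=\sum_j\theta_j(x_0)^2>0$.

\emph{Step 2. The contribution of $(-\infty,x_0)$.} On this interval $\theta_j>0$. By \eqref{tail}, \eqref{fdec} and $\kappa\ge1/5$, we have $\Delta_j\theta_j\ge\frac25fu_j=\frac25\theta_j'$. Consequently
\[
G\ge\frac S2\ge\frac1{10}\Big(\sum_j\theta_j^2\Big)',\qquad-\omega'=\eps\omega\frac{\rho'}\rho\ge\frac25\eps(p-1).
\]
We now integrate by parts, using $\rho'f^2=G'$. The boundary term at $x_0$ is nonnegative. The one at $-\infty$ vanishes, because $\omega G=O(e^{2((p-1)\kappa_M-\kappa)x})$. Thus
\begin{equation}\label{gain}
\int_{-\infty}^{x_0}(\omega-c_0)\rho'f^2dt\ge-\int_{-\infty}^{x_0}\omega'G\,dt\ge\frac{p-1}{25}\,\eps\,\Theta .
\end{equation}

\emph{Step 3. The contribution of $(x_0,\infty)$.} The function $f_+:=f\mathbf 1_{(x_0,\infty)}$ belongs to $H^1(\R)$, and the quadratic form of $H+\kappa^2$ vanishes on it. By \eqref{orth}, $\langle f_+,u_j\rangle=-\theta_j(x_0)$. Let $f_+^\perp$ be the part of $f_+$ orthogonal to all $u_j$. Proposition \ref{crit} (i) gives $0\ge-S(x_0)+g\|f_+^\perp\|_2^2$. Hence
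\begin{equation}\label{norm}
\int_{x_0}^\infty f^2dt=\Theta+\|f_+^\perp\|_2^2\le\Big(1+\frac{\Delta_1}g\Big)\Theta .
\end{equation}

Combining \eqref{ident}, \eqref{loss}, \eqref{gain} and \eqref{norm}, and then using \eqref{data}, we arrive at
\[
\frac{2\kappa r}{\eps\Theta}\ge\frac{p-1}{25}-\frac{2\kappa_1\|V\|_\infty}e\Big(1+\frac{\Delta_1}g\Big)\longrightarrow\frac1{25}-\frac1{16e}>0 .
\]
This contradicts $r\le0$. \qed

\medskip
For a single particle, the Darboux commutation method (see \cite{Deift}) gives the sign of $r$ for every $p<2$.

\begin{lem}\label{single}
Let $1<p<2$, $M=1$ and $0<\kappa<(p-1)\kappa_1$. If $H+\kappa^2\ge g>0$ on the orthogonal complement of $u_1$, then $r(\kappa)>0$.
\end{lem}

\noindent\textbf{Proof.}
Put $\beta=-u_1'/u_1$ and $A=D_x+\beta$. By \eqref{ham} and \eqref{EL}, $\beta^2=\kappa_1^2-V/p$ and $\beta'=(p-1)V/p$. Hence
\[
A^*A=H+\kappa_1^2,\qquad AA^*=-D_{xx}-\tilde V+\kappa_1^2,\qquad\tilde V:=\frac{2-p}pV>0 .
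\]
The kernel of $A$ is spanned by $u_1$, and that of $A^*$ is trivial. So $AA^*$ is unitarily equivalent to the restriction of $A^*A$ to $u_1^\perp$. This gives $-D_{xx}-\tilde V+\kappa^2\ge g$.

The function $\tilde f:=f'+\beta f$ solves $-\tilde f''-\tilde V\tilde f=-\kappa^2\tilde f$ and decays at $+\infty$. It has no zero, since otherwise its restriction to a right half-line would violate the last inequality. As $e^{\kappa x}\tilde f\to-(\kappa+\kappa_1)$ at $-\infty$, we have $\tilde f<0$ on $\R$. A computation gives
\[
\tilde f'+\kappa\tilde f=(\beta+\kappa)(f'+\kappa f)-\frac1pVf .
\]
Multiply by $e^{-\kappa x}$, let $x\to-\infty$, and apply \eqref{hform} to both $f$ and $\tilde f$. Since $e^{-\kappa x}Vf\to0$, we obtain
\[
(\kappa-\kappa_1)\,r(\kappa)=\inte e^{-\kappa t}\tilde V\tilde f\,dt<0 .
\]
As $\kappa<\kappa_1$, this proves the lemma. \qed

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

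Let $\tau:=\frac{p+1}{3-p}$ and $\Lambda:=6e^{-5/3}\in(1,\frac87)$. By \eqref{remove} and Lemma \ref{upper}, every minimizer of $J_N$ satisfies
\begin{equation}\label{two}
|J_1|<\kappa_N^2\le\Lambda^{\frac{2\eps}{3-p}}\,\tau|J_1|,\qquad\text{and}\quad\kappa_1^2=\tau|J_1|\ \text{ if }N=1 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Part (ii) is Lemma \ref{nonex}. For (i), take $\delta$ from Lemma \ref{near} and argue by induction on $N$. Suppose that $J_1,\dots,J_{N-1}$ are attained. If $2-\delta<p<2$, then \eqref{bind} follows from Lemma \ref{near}.

Let $p\le5/3$. If \eqref{bind} fails, Proposition \ref{crit} (ii) and \eqref{two} give
\begin{equation}\label{num}
1<(p-1)^2\tau\,\Lambda^{\frac{2\eps}{3-p}} .
\end{equation}
The factor $(p-1)^2\tau$ is increasing in $p$. For $p\le3/2$, the right side of \eqref{num} is at most $\frac5{12}\cdot\frac87<1$. For $3/2\le p\le5/3$, it is at most $\frac89\big(\frac87\big)^{2/3}<1$. So \eqref{bind} holds in this case too. In both cases $J_N$ is attained, which completes the induction. \qed

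\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
Assume first that $J_N$ is attained and that $J_{N+1}=J_N+J_1$. Apply Proposition \ref{crit} to the two minimizers. If the one-particle minimizer plays the role of $u$, its conclusions contradict Lemma \ref{single}. If it plays the role of $v$, then $\kappa^2=\tau|J_1|$, and \eqref{two} gives
\[
\kappa<(p-1)\kappa_M\le(1-\eps)\Lambda^{\eps}\kappa\le(\Lambda/e)^\eps\kappa<\kappa ,
\]
which is absurd. So \eqref{one} holds whenever $J_N$ is attained.

For general $N$, let $K\in\{1,\dots,N\}$ be the smallest integer with $J_N=J_K+J_{N-K}$. If $J_K=J_L+J_{K-L}$ for some $1\le L<K$, then \eqref{sub} gives $J_N=J_L+J_{N-L}$, against the choice of $K$. Hence $J_K$ satisfies the binding inequalities and is attained. Therefore
\[
J_{N+1}\le J_{K+1}+J_{N-K}<J_K+J_1+J_{N-K}=J_N+J_1 .
\]

For $N=2$ and $N=3$, \eqref{one} gives all of \eqref{bind}. For $N=4$ we also need $J_4<2J_2$. This follows from Proposition \ref{crit} (ii) with $v=u$, as was already observed in \cite{GLN}. Thus $J_2$, $J_3$ and $J_4$ are attained for $1<p<2$. Lemma \ref{nonex} covers $2\le p<3$. \qed

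\appendix
\section{Appendix}

Here we prove the two lemmas used in Subsection 4.1.

\begin{lem}\label{upper}
Let $1<p<2$, and let $\tau$ and $\Lambda$ be as in Subsection 4.1. Then $|J_N|\le N\Lambda^{2\eps/(3-p)}|J_1|$, and every minimizer of $J_N$ satisfies $\sum_j\kappa_j^2=\tau|J_N|$.
\end{lem}

\noindent\textbf{Proof.}
Stationarity under dilations gives $\int|u'|^2=\frac{p-1}{2p}\int\rho^p$. Hence $J_N=-\frac{3-p}{2p}\int\rho^p$ and $\sum_j\kappa_j^2=\frac{p+1}{2p}\int\rho^p$, which proves the identity.

For $a>0$, let
\[
m(a):=\min_{X>0}\Big(3X^2-\frac apX^{p-1}\Big)=a^{\frac2{3-p}}m(1)<0 .
\]
Let $u$ be any orthonormal system and $X=\frac1N\int|u|^4$. By \eqref{LTF}, $\E_2\ge-N/48$ on every dilation of $u$. Optimizing over dilations gives $\int|u'|^2\ge3NX^2$. H\"older's inequality gives $\int|u|^{2p}\le NX^{p-1}$. Thus $J_N\ge Nm(1)$.

Next take $\phi^2=\frac\lambda2\sech^2(\lambda x)$ and $X=\lambda/3$. Then
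\[
\inte\phi^2=1,\qquad\inte\phi^4=X,\qquad\inte\phi'^2=3X^2,\qquad\frac1X\inte\phi^4\log\phi^2=\log(\Lambda X).
\]
The last identity follows from $\frac34\int_{-1}^1(1-t^2)\log(1-t^2)\,dt=2\log2-\frac53$. Jensen's inequality for the probability measure $\phi^4dx/X$ gives $\int\phi^{2p}\ge\Lambda^{-\eps}X^{p-1}$. Hence $J_1\le m(\Lambda^{-\eps})=\Lambda^{-2\eps/(3-p)}m(1)$, and the bound on $|J_N|$ follows. \qed

\medskip
For $1<\gamma\le3/2$, let $L_\gamma$ be the best constant in $|\lambda_1|^\gamma\le L_\gamma\int W^{\gamma+1/2}$, where $0\le W\in L^{\gamma+1/2}(\R)$ and $\lambda_1<\lambda_2<\cdots$ are the negative eigenvalues of $-D_{xx}-W$. By \cite{LT} for $\gamma=3/2$, and by \cite{OAI} for $\gamma<3/2$, the same constant bounds the whole sum:
\begin{equation}\label{sharp}
\sum_{j\ge1}|\lambda_j|^\gamma\le L_\gamma\inte W^{\gamma+1/2}dx .
\end{equation}
The following deduction is the duality argument of \cite[Theorem 7 and Remark 14]{FGL}.

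\begin{lem}\label{nonex}
If $2\le p<3$ and $N\ge2$, then $J_N(p)=NJ_1(p)$ and $J_N(p)$ has no minimizer.
\end{lem}

\noindent\textbf{Proof.}
Let $\gamma=q-\frac12\in(1,\frac32]$ and $\Phi(s)=s^\gamma/(qL_\gamma)-s$ for $s\ge0$. This function has a unique minimum point. Young's inequality gives $J_1\le\lambda_1+\frac1q\int W^q$ for every $W$ with a negative eigenvalue. Rescaling almost optimal potentials for $L_\gamma$, we obtain $J_1\le\min\Phi$.

Let $u$ be an orthonormal system and $W=|u|^{2p-2}$. Let $-s_1\le\dots\le-s_N\le0$ be the first $N$ min-max levels of $-D_{xx}-W$. By \eqref{sharp},
\[
\E_p(u)\ge-\sum_js_j+\frac1q\inte W^qdx\ge\sum_j\Phi(s_j)\ge NJ_1 .
\]
With \eqref{sub}, this gives $J_N=NJ_1$. For a minimizer, every $s_j=\kappa_j^2$ would be the minimum point of $\Phi$. This contradicts $\kappa_1>\kappa_2$. \qed

\end{document}
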